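\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Friedlander's inequality in a hemisphere]{Friedlander's inequality for domains in a hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open set with Neumann eigenvalues $\mu_1\le\mu_2\le\dots$ and Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\dots$. We prove that 1) if $\Omega$ lies in a hemisphere of $S^n$, $n\ge2$, then
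\[
\mu_{k+1}\le\lambda_k\qquad\text{for all } k,
\]
strictly unless $\Omega$ is dense in the hemisphere; 2) if $\Omega$ is a non-dense subset of a compact normal homogeneous space with eigenvalues $\nu_1\le\nu_2\le\dots$, then $\mu_{k+1}\le\max\{\lambda_k,\nu_{k+1}\}$; and 3) the strict inequality $\mu_{k+1}<\lambda_k$ holds for the Laplacian with a constant magnetic field on every bounded open subset of the plane. No assumption is made on the curvature, regularity or topology of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Friedlander's inequality (cf.\ \cite{Fr}) is the basic comparison between the Neumann eigenvalues $0=\mu_1\le\mu_2\le\dots$ and the Dirichlet eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ of the Laplacian. It says that
\begin{equation}\label{F}
\mu_{k+1}(\Omega)\le\lambda_k(\Omega),\qquad k=1,2,\dots,
\end{equation}
for every bounded domain $\Omega\subset\R^n$. Mazzeo \cite{M} took up the question of its validity in curved spaces in 1991. For the sphere, his work and that of Ashbaugh and Levine \cite{AL} leave the following problem:

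\medskip
Let $\Omega$ be a domain contained in a hemisphere of $S^n$. Does \eqref{F} hold for every $k$?
\medskip

In Euclidean space, \eqref{F} was first obtained under curvature conditions on the boundary, by Payne \cite{P}, Aviles \cite{A}, and Levine and Weinberger \cite{LW}. Friedlander removed these conditions, and Filonov \cite{Fi} gave a short proof of the strict inequality for $n\ge2$. Mazzeo proved \eqref{F} in hyperbolic space and observed that it can fail on the sphere. Indeed $\mu_2>\lambda_1$ for every cap larger than a hemisphere (see \cite{C}), while $\mu_2=\lambda_1=n$ for the hemisphere itself. Ashbaugh and Levine \cite{AL} and Hsu and Wang \cite{HW} proved \eqref{F} for smooth spherical domains with mean convex boundary. As far as we know, this curvature condition has not been removed since. The reader is referred to \cite{FHL, FG, HMZ, R} for more recent developments in other directions.

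The difficulty is that the proofs of Friedlander and Filonov use a plane wave of energy $\lambda_k$, that is, a solution of $-\Delta u=\lambda_ku$ on the whole space. On a closed manifold such solutions exist only at a discrete set of energies. The same obstacle appears for a constant magnetic field in the plane. There Frank and Laptev \cite{FL} obtained the counting form of \eqref{F} at the Landau levels only. Lotoreichik \cite{L} proved \eqref{F} for all $k$ on convex domains, and asked whether convexity can be dropped.

\bigskip

Our starting point is the method of symmetry induced functions, which Deng \cite{D} applied to Schiffer's conjecture and which goes back to \cite{P, A, LW}. One looks for large subspaces of $H^1(\Omega)$ on which the form
\[
B(\phi,\psi)=\int_\Omega\big(\nabla\phi\cdot\nabla\psi-\lambda\phi\psi\big)
\]
is nonpositive. A solution of $-\Delta u=\lambda u$ in $\Omega$ is $B$-orthogonal to all Dirichlet eigenfunctions, and applying a generator of translations or rotations to it gives another solution. The method works when the boundary data of $u$ are known well enough to compute $B$ on these derivatives. In \cite{D} they are prescribed by Schiffer's overdetermined problem. For a Dirichlet eigenfunction the computation produces the curvature of $\partial\Omega$, and this is the origin of the convexity hypotheses above.

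We differentiate a different function. Keep the energy $\lambda$ fixed, put a constant potential $a>0$ on the complement $\Omega^c$, and adjust $a$ until
\begin{equation}\label{well}
-\Delta u+a\,\chi_{\Omega^c}\,u=\lambda u
\end{equation}
has a nonzero solution on the whole space. Such a solution is in $H^2$ however rough $\Omega$ may be. This leads to the question:

\medskip
(*) What is the energy, for the operator in \eqref{well}, of the functions obtained from $u$ by applying the generators of the isometry group?
\medskip

The answer is that their energies add up to $-aB(u,u)$, with no curvature term. For a suitable $a$ the minimax principle makes each of these energies nonnegative. Hence $B(u,u)\le0$, and $u$ can take the place of the missing plane wave. This gives our main results.

\begin{theorem}\label{thm:hemi}
Let $\Omega$ be a nonempty open subset of an open hemisphere of $S^n$, $n\ge2$. Then $\mu_{k+1}(\Omega)\le\lambda_k(\Omega)$ for all $k\ge1$. If $\Omega$ is not dense in the hemisphere, all these inequalities are strict.
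\end{theorem}

By the examples above, the hemisphere cannot be replaced by a larger cap. On $S^2$ the index $k+1$ cannot be replaced by $k+2$ (Remark \ref{rem:shift}).

The first assertion of Theorem \ref{thm:hemi} comes from an inequality for arbitrary subsets of a more general space. Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$ that carries Killing fields $X_1,\dots,X_m$ with
\begin{equation}\label{H}
\sum_{\alpha=1}^m(X_\alpha f)^2=|\nabla f|^2\qquad\text{for all } f\in C^\infty(M).
\end{equation}
On $S^n$ one takes the rotations $\mathbf R_{ij}=x_i\partial_j-x_j\partial_i$, $i<j$. On a compact normal homogeneous space $G/K$ one takes an orthonormal basis of the Lie algebra of $G$. This covers the symmetric spaces of compact type and the flat tori. Let $0=\nu_1<\nu_2\le\dots$ be the eigenvalues of $M$.

\begin{theorem}\label{thm:gen}
Let $M$ satisfy \eqref{H}, and let $\Omega\subset M$ be open, nonempty and not dense. Then
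\[
\mu_{k+1}(\Omega)\le\max\{\lambda_k(\Omega),\nu_{k+1}\}\qquad\text{for all } k\ge1.
\]
\end{theorem}

\begin{corollary}\label{cor:gen}
For $M$ and $\Omega$ as in Theorem \ref{thm:gen}, the inequality $\mu_{k+1}(\Omega)\le\lambda_k(\Omega)$ holds in each of the following cases:
\begin{itemize}
\item[(a)] $\nu_k=\nu_{k+1}$;
\item[(b)] $\lambda_k(\Omega)\ge\lambda_1(M\setminus\overline\Omega)$, which is true for all $k$ if some isometry moves $\Omega$ off itself;
\item[(c)] $|\Omega|\le c$, where $c>0$ depends only on $M$.
\end{itemize}
If $\nu_k<\nu_{k+1}$, the inequality fails for the complement of a small ball.
\end{corollary}

For instance, on $S^2$ the inequality $\mu_{k+1}\le\lambda_k$ holds for all non-dense domains exactly when $k$ is not a perfect square. Also, if a smooth hypersurface divides $M$ into two parts, then at least one of them satisfies \eqref{F} for all $k$.

The same argument, with magnetic translations in place of rotations, answers the planar question of \cite{L}. Let $A=\frac b2(-x_2,x_1)$ with $b>0$, and let $\lambda^b_k$, $\mu^b_k$ be the Dirichlet and Neumann eigenvalues of $-(\nabla-iA)^2$.

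\begin{theorem}\label{thm:mag}
Let $\Omega\subset\R^2$ be open, bounded and nonempty. Then $\mu^b_{k+1}(\Omega)<\lambda^b_k(\Omega)$ for all $b>0$ and $k\ge1$.
\end{theorem}

Section 1.1 collects the notation. Section 2 answers the question (*) and counts the solutions of \eqref{well}. The theorems are proved in Section 3, which ends with two remarks on their limits.

\subsection{Notation and Setting}

Except in the proof of Theorem \ref{thm:mag}, functions are real valued and $M$, $\Omega$ are as in Theorem \ref{thm:gen}. We put $\Omega^c=M\setminus\Omega$; this set has interior points. A Killing field is skew-symmetric in $L^2(M)$ and commutes with $\Delta$. In particular \eqref{H} gives $\sum_\alpha X_\alpha^2=\Delta$.

The numbers $\lambda_k(\Omega)$ and $\mu_k(\Omega)$ are the minimax values of the Rayleigh quotient on $H^1_0(\Omega)$ and $H^1(\Omega)$. The $\lambda_k$ are always eigenvalues. The $\mu_k$ are the usual Neumann eigenvalues whenever the Neumann spectrum is discrete, for example if $\Omega$ is Lipschitz, but we do not assume this.

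Fix $\lambda>0$. Besides $B$, we use the following forms on $H^1(M)$:
\[
Q(\phi,\psi)=\int_M\big(\nabla\phi\cdot\nabla\psi-\lambda\phi\psi\big),\qquad
J(\phi,\psi)=\int_{\Omega^c}\phi\psi,\qquad Q_a=Q+aJ .
\]
A function on $M$ is restricted to $\Omega$ when it is inserted in $B$. For a form $q$ we write $q(\phi)=q(\phi,\phi)$. Its kernel $\ker q$ consists of the vectors $q$-orthogonal to the whole space, and its index $\ind q$ is the largest dimension of a subspace on which $q$ is negative definite. By the minimax principle,
\begin{equation}\label{minmax}
\mu_{k+1}(\Omega)\ge\lambda\iff\ind B\le k,\qquad\qquad N:=\ind Q=\#\{j:\nu_j<\lambda\}.
\end{equation}

Let $E_1(a)\le E_2(a)\le\dots$ be the eigenvalues of $-\Delta+a\chi_{\Omega^c}$ on $M$. They are continuous and nondecreasing in $a$, and $E_j(0)=\nu_j$. We put
\[
W_a=\ker Q_a,\qquad U=\sum_{a>0}W_a .
\]
By elliptic regularity, $W_a$ is the space of solutions $u\in H^2(M)$ of \eqref{well}.

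Let $H_\Omega$ be the space of $\phi\in H^1(M)$ that vanish almost everywhere on $\Omega^c$. It contains $H^1_0(\Omega)$, extended by zero. The gradient of such a $\phi$ also vanishes almost everywhere on $\Omega^c$, so
\begin{equation}\label{HO}
Q_a(\phi,w)=Q(\phi,w)=B(\phi,w),\qquad \phi\in H_\Omega,\ w\in H^1(M).
\end{equation}

Finally we recall the unique continuation property (UCP), see \cite[Section 17.2]{H}. If $u\in H^2_{\rm loc}$ on a connected Riemannian manifold satisfies $|\Delta u|\le C(|u|+|\nabla u|)$ with $C$ locally bounded, and $u$ vanishes on a nonempty open set, then $u\equiv0$.

\section{Symmetry induced functions of a potential well}

We begin with the answer to (*).

\begin{proposition}\label{prop:key}
Let $a>0$ and $u\in W_a$. For every Killing field $X$ we have $Xu\in H^1(M)$ and
\begin{equation}\label{weak}
Q(Xu,w)=aJ(u,Xw),\qquad w\in H^1(M).
\end{equation}
Moreover,
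\begin{equation}\label{key}
\sum_{\alpha=1}^mQ_a(X_\alpha u)=-aB(u).
\end{equation}
\end{proposition}

\begin{proof}
For smooth $v$ and $w$,
\[
Q(Xv,w)=\int_M X\big[(-\Delta-\lambda)v\big]\,w=\int_M(\Delta v+\lambda v)\,Xw .
\]
The two outer expressions are continuous in $(v,w)\in H^2\times H^1$, so they agree on that space. Taking $v=u$ and using $\Delta u+\lambda u=a\chi_{\Omega^c}u$ gives \eqref{weak}.

Now put $X=X_\alpha$, $w=X_\alpha u$ and sum over $\alpha$. Since $\Delta u=(a-\lambda)u$ almost everywhere on $\Omega^c$,
\[
\sum_\alpha Q(X_\alpha u)=aJ(u,\Delta u)=a(a-\lambda)J(u).
\]
By \eqref{H} we also have $\sum_\alpha J(X_\alpha u)=\int_{\Omega^c}|\nabla u|^2$. Therefore
\[
\sum_\alpha Q_a(X_\alpha u)=a\int_{\Omega^c}\big(|\nabla u|^2+(a-\lambda)u^2\big)=a\big(Q_a(u)-B(u)\big),
\]
and $Q_a(u)=0$.
\end{proof}

\begin{remark}
Identity \eqref{key} is a double commutator identity of the kind that underlies the sum rules of quantum mechanics, see Harrell and Stubbe \cite{HS}. What matters here is that the Laplacian of the potential $a\chi_{\Omega^c}$, tested against $u^2$, is a multiple of the Neumann form $B(u)$. Note also that a solution of Schiffer's problem with eigenvalue $\lambda$, extended by its constant boundary value, lies in $W_\lambda$. In that case the functions $Xu$ are the Dirichlet eigenfunctions used in \cite{D}.
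\end{remark}

\begin{corollary}\label{cor:table}
Let $u\in W_a$, $u'\in W_{a'}$ with $a,a'>0$, let $\phi\in H_\Omega$, and let $X$ be a Killing field. The values of $Q$ are given by the table
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$Q$ & $\phi$ & $u'$\\ \hline
$u$ & $0$ & $-aJ(u,u')=-a'J(u,u')$\\ \hline
$Xu$ & $0$ & $aJ(u,Xu')=-a'J(Xu,u')$\\ \hline
\end{tabular}
\end{center}
In particular $B(u,\phi)=0$.
\end{corollary}

\begin{proof}
Use $Q(u,\cdot)=-aJ(u,\cdot)$, $Q(\cdot,u')=-a'J(\cdot,u')$, \eqref{weak} and \eqref{HO}, and recall that $\phi$ and $X\phi$ vanish almost everywhere on $\Omega^c$.
\end{proof}

To count dimensions we need a standard fact about indefinite forms.

\begin{definition}
A subspace $L$ is \emph{admissible} for a real symmetric or Hermitian form $q$ if $q\le0$ on $L$ and $L\cap\ker q=\{0\}$.
\end{definition}

\begin{lemma}\label{lem:alg}
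Suppose that $\ind q<\infty$ and that $L$ is admissible for $q$. Then $\dim L\le\ind q$. If equality holds, then every $w$ that is $q$-orthogonal to $L$ satisfies $q(w)\ge0$, and $q(w)=0$ only if $w\in L+\ker q$.
\end{lemma}

\begin{proof}
We may assume that $\dim L<\infty$. Write $L=L_0\oplus L_1$, where $L_0$ is $q$-orthogonal to $L$ and $q$ is negative definite on $L_1$. Let $e_1,\dots,e_r$ be a basis of $L_0$. Since $L_0\cap\ker q=\{0\}$, there are vectors $f_j$ with $q(e_i,f_j)=\delta_{ij}$. Subtracting elements of $L_1$, we make them $q$-orthogonal to $L_1$. The vectors $e_i-\varepsilon f_i$ are then $q$-orthogonal to $L_1$ and have Gram matrix $-2\varepsilon I+O(\varepsilon^2)$. For small $\varepsilon>0$ they span, together with $L_1$, a negative definite subspace of dimension $\dim L$.

Now let $\dim L=\ind q$, and let $w$ be $q$-orthogonal to $L$ with $q(w)\le0$. If $w\notin L+\ker q$, then $L\oplus\spn\{w\}$ is admissible, which is impossible. So $w\in L+\ker q$, and then $q(w)=0$ by orthogonality.
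\end{proof}

\begin{lemma}\label{lem:upper}
Let $V\subset H_\Omega$ be a subspace on which $Q\le0$. Then:
\begin{itemize}
\item[(a)] $V$ is admissible for $B$ and for every $Q_a$, $a\ge0$.
\item[(b)] The spaces $W_a$, $a>0$, are mutually orthogonal for $J$ and for $Q$. On $U$ the form $J$ is positive definite and $Q$ is negative definite.
\item[(c)] $V\oplus U$ is admissible for $Q$. In particular $\dim V+\dim U\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{HO} all the forms are nonpositive on $V$, and a function $\phi\in V$ in the kernel of one of them lies in $\ker Q$. Then $\phi$ solves $-\Delta\phi=\lambda\phi$ on $M$ and vanishes on an open set, so $\phi=0$.

(b) Orthogonality follows from the first row of the table. On $W_a$ we have $Q=-aJ$, and $J$ is positive definite there by the UCP.

(c) The sum is direct because $J$ vanishes on $V$, and it is $Q$-orthogonal by the table. So $Q\le0$ on it. If $\phi+u\in\ker Q$ with $\phi\in V$ and $u\in U$, then $Q(u)=Q(\phi+u,u)=0$. Hence $u=0$, and $\phi=0$ by (a).
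\end{proof}

The next lemma produces solutions of \eqref{well}.

\begin{lemma}\label{lem:lower}
If $\ind B\le k$, then $E_{k+1}(a)>\lambda$ for all large $a$, and $\dim U\ge N-k$.
\end{lemma}

\begin{proof}
Suppose that $E_{k+1}(a)\le\lambda$ for all $a$. Take $L^2$-orthonormal eigenfunctions for $E_1(a),\dots,E_{k+1}(a)$. On their span,
\[
\int_M|\nabla v|^2+aJ(v)\le\lambda\int_Mv^2 .
\]
Along a sequence $a\to\infty$ they converge, weakly in $H^1$ and strongly in $L^2$, to $k+1$ orthonormal functions in $H_\Omega$. By lower semicontinuity $Q\le0$ on the span of the limits. Lemmas \ref{lem:upper}(a) and \ref{lem:alg} give $\ind B\ge k+1$, a contradiction.

For $k<j\le N$ we thus have $E_j(0)<\lambda<E_j(a)$ when $a$ is large. Choose $a_j>0$ with $E_j(a_j)=\lambda$. If a value $a$ occurs $r$ times among the $a_j$, then $\dim W_a\ge r$. The sum of the $W_a$ is direct, so $\dim U\ge N-k$.
\end{proof}

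When the bound in Lemma \ref{lem:upper}(c) is attained, identity \eqref{key} acquires a sign.

\begin{proposition}\label{prop:trace}
Let $V$ be as in Lemma \ref{lem:upper}, and suppose that $\dim V+\dim U=N$. Let $u_1,\dots,u_d$ be a $J$-orthonormal basis of $U$ with $u_i\in W_{a_i}$, and put
\[
w^\alpha_i=X_\alpha u_i-\sum_{l=1}^dJ(X_\alpha u_i,u_l)\,u_l .
\]
Then
\begin{equation}\label{trace}
\sum_{i=1}^dB(u_i)\le-\sum_{\alpha=1}^m\sum_{i=1}^dJ(w_i^\alpha).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\alpha$, drop it from the notation, and write $c_{il}=J(Xu_i,u_l)$. By construction $J(w_i,u_l)=0$, hence $Q(w_i,u_l)=-a_lJ(w_i,u_l)=0$. By the first column of the table, $w_i$ is also $Q$-orthogonal to $V$. Since $V\oplus U$ is admissible of dimension $\ind Q$, Lemma \ref{lem:alg} gives $Q(w_i)\ge0$.

The last entry of the table reads $a_ic_{li}=-a_lc_{il}$. Therefore
\begin{align*}
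\frac1{a_i}Q_{a_i}(Xu_i)&=\sum_l\Big(1-\frac{a_l}{a_i}\Big)c_{il}^2+\frac{Q(w_i)}{a_i}+J(w_i)\\
&\ge\sum_l\big(c_{il}^2+c_{il}c_{li}\big)+J(w_i).
\end{align*}
We sum over $i$ and note that $\sum_{i,l}(c_{il}^2+c_{il}c_{li})=\frac12\sum_{i,l}(c_{il}+c_{li})^2\ge0$. Summing over $\alpha$ and using \eqref{key} gives \eqref{trace}.
\end{proof}

\section{Proof of the main results}

Throughout this section $V$ denotes the span of the first $k$ Dirichlet eigenfunctions of $\Omega$, extended by zero. We start with Theorem \ref{thm:gen}.

\begin{theorem}\label{thm:gen2}
Let $M$ satisfy \eqref{H}, and let $\Omega\subset M$ be open, nonempty and not dense. Then $\mu_{k+1}(\Omega)\le\max\{\lambda_k(\Omega),\nu_{k+1}\}$ for all $k\ge1$.
\end{theorem}

\begin{proof}
The following claim allows equality in two of its hypotheses, because it will be used again for the hemisphere.

\begin{claim}\label{cl:main}
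Suppose that $\lambda_k(\Omega)\le\lambda\le\mu_{k+1}(\Omega)$ and $\nu_{k+1}<\lambda$. Then $\dim U=N-k\ge1$, and in the notation of Proposition \ref{prop:trace},
\[
B(u_i)=0,\qquad w_i^\alpha=0\ \text{ almost everywhere on }\Omega^c,
\]
for all $i$ and $\alpha$.
\end{claim}

\begin{proof}
We have $Q\le0$ on $V$, and by \eqref{minmax} $\ind B\le k<N$. Lemmas \ref{lem:upper}(c) and \ref{lem:lower} give $\dim U=N-k$, so Proposition \ref{prop:trace} applies. On the other hand $V$ is admissible for $B$ and has dimension $k$, so $\ind B=k$. Each $u_i$ is $B$-orthogonal to $V$, hence $B(u_i)\ge0$ by Lemma \ref{lem:alg}. Thus every term on both sides of \eqref{trace} vanishes.
\end{proof}

Suppose now that the theorem fails, and choose $\lambda$ with
\[
\max\{\lambda_k(\Omega),\nu_{k+1}\}<\lambda<\mu_{k+1}(\Omega).
\]
Claim \ref{cl:main} provides a nonzero solution $u_1$ of \eqref{well} with $B(u_1)=0$. Its restriction to $\Omega$ is nonzero by the UCP. This restriction does not lie in $V$, since it is $B$-orthogonal to $V$ and $B$ is negative definite there. So $V\oplus\spn\{u_1|_\Omega\}$ is a subspace of $H^1(\Omega)$ of dimension $k+1$ on which $B\le0$. By the minimax principle $\mu_{k+1}(\Omega)\le\lambda$, a contradiction.
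\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
In each case it suffices to show that $\lambda_k(\Omega)\ge\nu_{k+1}$.

(a) This follows from $\lambda_k(\Omega)\ge\nu_k$.

(b) Let $\Omega'=M\setminus\overline\Omega$. Adjoining the first Dirichlet eigenfunction of $\Omega'$ to $V$ gives $\nu_{k+1}\le\max\{\lambda_k(\Omega),\lambda_1(\Omega')\}$. If $g$ is an isometry with $g\Omega\cap\Omega=\emptyset$, then $g\Omega\subset\Omega'$, and so $\lambda_1(\Omega')\le\lambda_1(\Omega)$.

(c) By \eqref{H} the Killing fields span every tangent space. Hence $M$ is homogeneous and its heat kernel is constant on the diagonal. It dominates the Dirichlet heat kernel of $\Omega$, so
\[
ke^{-t\lambda_k(\Omega)}\le\frac{|\Omega|}{|M|}\sum_je^{-t\nu_j},\qquad t>0.
\]
Take $t=1/\nu_{k+1}$. By Weyl's law the sum is at most $Ck$, with $C$ depending only on $M$. So $\lambda_k(\Omega)<\nu_{k+1}$ forces $|\Omega|>|M|/(eC)$.

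Finally, remove from $M$ a closed ball of radius $\varepsilon$. As $\varepsilon\to0$, the $j$-th Dirichlet and the $j$-th Neumann eigenvalue of the remaining domain both tend to $\nu_j$, see \cite{CF} and \cite{An}. If $\nu_k<\nu_{k+1}$, then $\lambda_k<\mu_{k+1}$ for small $\varepsilon$.
\end{proof}

We turn to Theorem \ref{thm:hemi}. Write $S_\pm=\{x\in S^n:\pm x_{n+1}>0\}$.

\begin{theorem}
Let $\Omega\subset S_+$ be open and nonempty, $n\ge2$. Then $\mu_{k+1}(\Omega)\le\lambda_k(\Omega)$ for all $k\ge1$, with strict inequality if $\Omega$ is not dense in $S_+$.
\end{theorem}

\begin{proof}
The antipodal map moves $\Omega$ off itself, so the first assertion is a case of Corollary \ref{cor:gen}(b).

Assume that $\Omega$ is not dense in $S_+$ and that $\mu_{k+1}(\Omega)=\lambda_k(\Omega)$. Take $\lambda$ to be this common value. The open set $\Omega^*=\Omega\cup(-\Omega)$ is not dense in $S^n$, so Section 2 applies to it, with the same $Q$ and $N$. Denote its spaces of solutions by $W_a^*$ and $U^*$. Let $V^*\subset H_{\Omega^*}$ be spanned by the functions $\phi(x)$ and $\phi(-x)$, $\phi\in V$. It has dimension $2k$, and $Q\le0$ on it. By Lemma \ref{lem:upper}(c),
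\begin{equation}\label{double}
2k+\dim U^*\le N .
\end{equation}
In particular $N>k$, that is, $\nu_{k+1}<\lambda$. So Claim \ref{cl:main} applies to $\Omega$ and gives $\dim U=N-k$. We shall contradict \eqref{double} by embedding $U$ in $U^*$.

\begin{claim}\label{cl:harm}
Every $u\in W_a$, $a>0$, coincides on $S_-$ with a spherical harmonic $Y$ satisfying $-\Delta Y=(\lambda-a)Y$.
\end{claim}

\begin{proof}
On $S_-\subset\Omega^c$ we have $-\Delta u=(\lambda-a)u$. Hence the restrictions to $S_-$ of the elements of $U$ form a finite dimensional space $F$ of real analytic functions. By Claim \ref{cl:main}, $F$ is invariant under all the $\mathbf R_{ij}$. It is therefore a representation of $\mathfrak{so}(n+1)$, acting by $(Zf)(x)=\frac{d}{dt}f(e^{-tZ}x)|_{t=0}$. This integrates to a representation $\pi$ of the simply connected group $G=\mathrm{Spin}(n+1)$.

Fix $p\in S_-$. Its stabilizer $K\subset G$ is connected, because $S^n$ is simply connected. If $Z$ lies in the Lie algebra of $K$, then $(Zf)(p)=0$ for all $f\in F$. So evaluation at $p$ is a $K$-invariant functional on $F$, and
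\[
\tilde f(gp)=\big(\pi(g^{-1})f\big)(p),\qquad g\in G,
\]
defines a real analytic function on $S^n$. For $Z\in\mathfrak{so}(n+1)$, the analytic functions $t\mapsto\tilde f(e^{tZ}p)$ and $t\mapsto f(e^{tZ}p)$ have the same derivatives $((-Z)^jf)(p)$ at $t=0$. Hence $\tilde f=f$ near $p$, and so on all of $S_-$.

Apply this to $f=u|_{S_-}$ and put $Y=\tilde f$. The equation $-\Delta Y=(\lambda-a)Y$ holds on $S_-$, and by analyticity on $S^n$.
\end{proof}

Let $a>0$ be such that $W_a\ne\{0\}$. By the UCP, $Y\neq0$ when $u\neq0$. The degree of $Y$ is determined by $\lambda-a$, so $Y(-x)=\epsilon Y(x)$ with a sign $\epsilon$ that depends only on $a$. For $u\in W_a$ define
\[
u^*(x)=u(x)+\epsilon\,u(-x)-Y(x).
\]
This function belongs to $H^2(S^n)$. It equals $u(x)$ on $S_+$ and $\epsilon\,u(-x)$ on $S_-$. Therefore it satisfies \eqref{well} almost everywhere, with $\Omega^*$ in place of $\Omega$; that is, $u^*\in W_a^*$. The map $u\mapsto u^*$ is linear. It is injective by the UCP, since $u^*=u$ on $S_+$. Summing over $a$ we obtain $\dim U^*\ge\dim U=N-k$. Then \eqref{double} gives $N+k\le N$, which is absurd.
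\end{proof}

It remains to prove Theorem \ref{thm:mag}.

\begin{theorem}
Let $\Omega\subset\R^2$ be open, bounded and nonempty, and let $b>0$. Then $\mu^b_{k+1}(\Omega)<\lambda^b_k(\Omega)$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Functions are now complex valued. Put $\nabla_A=\nabla-iA$ and $H=-\nabla_A^2$ on $L^2(\R^2)$. The bottom of the spectrum of $H$ is $b$. It is an eigenvalue of infinite multiplicity, and its eigenfunctions are real analytic. None of them has compact support, so $\lambda:=\lambda_k^b(\Omega)>b$.

Define the Hermitian forms $B,Q,J,Q_a$ and the spaces $H_\Omega,W_a,V$ as before, with $\R^2$ in place of $M$ and $\nabla_A$ in place of $\nabla$. The domain of $Q$ is $\{v\in L^2:\nabla_Av\in L^2\}$. Lemma \ref{lem:upper}(a) holds with the same proof. We assume that $\mu^b_{k+1}(\Omega)\ge\lambda$, that is, $\ind B\le k$, and derive a contradiction.

\begin{claim}\label{cl:mag1}
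There is $a>\lambda-b$ such that $\ind Q_a\le k$ and $0<\dim W_a<\infty$.
\end{claim}

\begin{proof}
Let $E_j(a)$ be the minimax values of $H+a\chi_{\Omega^c}$. They are continuous and nondecreasing in $a$. This operator is a relatively compact perturbation of $H+a$, so its essential spectrum begins at $a+b$. Put $a_0=\lambda-b$. If $Hv=bv$ and $v\ne0$, then
\[
Q_{a_0}(v)=-a_0\int_\Omega|v|^2<0 .
\]
These $v$ form an infinite dimensional space, so $E_{k+1}(a_0)<\lambda$.

For $a>a_0$, every minimax value not exceeding $\lambda$ is an eigenvalue of finite multiplicity. The first part of the proof of Lemma \ref{lem:lower} now shows that $E_{k+1}(a)>\lambda$ for large $a$. Indeed, the normalized eigenfunctions used there are bounded in $H^1_{\rm loc}$ and satisfy $J(v)\le\lambda/a$. Since $\Omega$ is bounded, they again converge strongly in $L^2$ along a subsequence. Hence $E_{k+1}(a)=\lambda$ for some $a>a_0$, and this $a$ has the stated properties.
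\end{proof}

Fix this $a$. The symmetries of $H$ are generated by
\[
X_j=\partial_j+iA_j,\qquad j=1,2 .
\]
These operators are skew-symmetric, commute with both components of $\nabla_A$, and satisfy $[X_1,X_2]=ib$.

\begin{claim}\label{cl:mag2}
Let $u\in W_a$. Then $X_ju$ lies in the domain of $Q$ and is $Q_a$-orthogonal to $V$, and
\[
Q_a(X_1u)+Q_a(X_2u)=-aB(u).
\]
\end{claim}

\begin{proof}
We first check the decay of $u$. It lies in $H^2_{\rm loc}$ and is smooth outside $\overline\Omega$. Take $\eta\in C_c^\infty(\R^2)$ equal to $1$ near $\overline\Omega$, and put $s=\lambda-a<b$. Then $(H-s)\big((1-\eta)u\big)\in C^\infty_c(\R^2)$. The operator $H$ and the oscillator $-\Delta+\frac{b^2}4|x|^2$ have a common orthonormal basis of eigenfunctions. The Schwartz space is the intersection of the domains of the powers of the oscillator, so $(H-s)^{-1}$ preserves it. Thus $u$ is the sum of a compactly supported $H^2$ function and a Schwartz function.

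In particular $u$ can be approximated by $C_c^\infty$ functions in $H^2$ with any polynomial weight. The proof of \eqref{weak} then gives
\[
Q(X_ju,w)=aJ(u,X_jw)\qquad\text{for } w\in V\text{ and for } w=X_ju .
\]
Taking $w\in V$ proves the orthogonality. For a smooth real function $\beta$ we have, almost everywhere,
\[
\re\big(\bar u\,(\partial_j+i\beta)^2u\big)+|(\partial_j+i\beta)u|^2=\tfrac12\partial_j^2|u|^2 .
\]
We use this with $\beta=A_j$ and with $\beta=-A_j$. Since $\nabla_A^2u=(a-\lambda)u$ almost everywhere on $\Omega^c$, we get
\begin{align*}
\sum_jQ_a(X_ju)&=a\sum_j\int_{\Omega^c}\Big(\re\big(\bar u\,X_j^2u\big)+|X_ju|^2\Big)\\
&=a\int_{\Omega^c}\big((a-\lambda)|u|^2+|\nabla_Au|^2\big)=a\big(Q_a(u)-B(u)\big),
\end{align*}
and $Q_a(u)=0$.
\end{proof}

The $k$-dimensional space $V$ is admissible for $B$ and for $Q_a$, and both forms have index at most $k$. Let $u\in W_a$. Then $u$ is $B$-orthogonal to $V$, so Lemma \ref{lem:alg} gives $B(u)\ge0$. The same lemma gives $Q_a(X_ju)\ge0$. By Claim \ref{cl:mag2} all three numbers vanish, and Lemma \ref{lem:alg} yields
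\[
X_ju\in V+W_a,\qquad j=1,2 .
\]
Let $F$ be the space of restrictions of elements of $W_a$ to $\R^2\setminus\overline\Omega$. It is finite dimensional, and nonzero by the UCP. We have just shown that it is invariant under $X_1$ and $X_2$. Taking the trace of $[X_1,X_2]=ib$ on $F$ gives $0=ib\dim F$, a contradiction.
\end{proof}

\begin{remark}\label{rem:shift}
On $S^2$ the shift of the index in Theorem \ref{thm:hemi} is optimal. More generally, for every $n\ge2$ there is a smooth domain in $S_+$, diffeomorphic to a ball, with $\mu_{\lceil n/2\rceil+2}>\lambda_1$.

To see this we use Hadamard's formulas (see \cite{EI, FW}). Suppose that the boundary moves with inward normal velocity $f$. Consider an eigenvalue $\sigma$ with orthonormal eigenfunctions $\psi_i$. The derivatives of the eigenvalues issuing from $\sigma$ are the eigenvalues of the matrix
\[
\int_{\partial\Omega}f\,\nabla\psi_i\cdot\nabla\psi_j\quad\text{(Dirichlet)},\qquad
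\int_{\partial\Omega}f\,\big(\sigma\psi_i\psi_j-\nabla\psi_i\cdot\nabla\psi_j\big)\quad\text{(Neumann)}.
\]
On $S_+$ we have $\lambda_1=\mu_2=\dots=\mu_{n+1}=n$. The eigenfunctions are $x_{n+1}$ and $x_1,\dots,x_n$ respectively, and they all have the same squared norm $c$. Let $f>0$ be smooth, with integral $1$ over the equator. Then $\lambda_1$ has derivative $1/c$, and the Neumann matrix is
\[
\frac1c\int_{\partial S_+}f\,\big((n+1)x_ix_j-\delta_{ij}\big).
\]
Let $f$ concentrate with equal masses near the points $e_1,\dots,e_p$, where $p=\lfloor n/2\rfloor$. Then $p$ eigenvalues of this matrix are close to $\frac1c\big(\frac{n+1}p-1\big)>\frac1c$. So $\mu_{n+2-p}>\lambda_1$ after a small deformation.
\end{remark}

\begin{remark}
One may ask whether \eqref{F} holds for every $\Omega\subset S^n$ with $|\Omega|\le\frac12|S^n|$. We have not proved this in full. By Corollary \ref{cor:gen}(a), only the indices $k=\binom{n+\ell}{n}+\binom{n+\ell-1}{n}$, $\ell\ge0$, are in question. For $\ell=0$ the answer is yes, because the spherical Faber--Krahn inequality \cite{C} gives $\lambda_1(\Omega)\ge n=\nu_2$. For $\ell\ge1$, Theorem \ref{thm:gen} reduces the question to the Dirichlet estimate $\lambda_k(\Omega)\ge(\ell+1)(\ell+n)$.
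\end{remark}

\end{document}
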